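\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\tri}{X_{\mathrm{tri}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bk}{\mathbf{k}}
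\newcommand{\rb}{\overline{\rho}}
\newcommand{\hS}{\widehat{S}}

\title{Companion points on eigenvarieties of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Taylor--Wiles hypothesis, we determine all companion points of a generic crystalline point, of arbitrary Hodge--Tate weights, on the eigenvariety of a definite unitary, symplectic or odd special orthogonal group. In the unitary case the places above $p$ may be inert. For regular weights we also prove the analogue for these groups of Breuil's locally analytic socle conjecture.
\end{abstract}
\maketitle

\section{Introduction}

A $p$-adic Galois representation is usually attached to several overconvergent eigenforms of finite slope. For instance, an ordinary eigenform of weight $k\geq 2$ has an overconvergent companion of weight $2-k$ exactly when its Galois representation splits at $p$ (\cite{BE}). Breuil \cite{Br} and Hansen \cite{Ha} conjectured that in any rank the \emph{companion points}, that is, the points of the eigenvariety lying over a given Galois representation, can be read off from its restrictions to the decomposition groups at $p$. Breuil's socle conjecture says moreover that each companion point is accounted for by its own irreducible locally analytic subrepresentation of completed cohomology. These conjectures were stated for groups which at $p$ are products of general linear groups, but they make sense for any group that is quasi-split at $p$.

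Let $F^+$ be a totally real field, and let $G/F^+$ be a reductive group which is compact at infinity and quasi-split at all finite places. We consider three cases, with $n\geq 2$:
\begin{itemize}
\item[(A)] $G$ is a unitary group in $n$ variables for a CM extension $F/F^+$, \emph{with no splitting condition at $p$};
\item[(B)] $n$ is even, $G$ is a form of $\mathrm{SO}_{n+1}$, and $F=F^+$;
\item[(C)] $n$ is odd, $G$ is a form of $\mathrm{Sp}_{n-1}$, and $F=F^+$.
\end{itemize}
A point of the eigenvariety $Y(U^p,\rb)$ of tame level $U^p$ is a pair $(\rho,\delta)$. Here $\rho$ is an $n$-dimensional polarized representation of $\mathrm{Gal}(\overline F/F)$ lifting $\rb$, and $\delta$ encodes a character of a maximal torus of $G(F^+\otimes\Q_p)$. Suppose that $\rho$ is generic crystalline above $p$. A refinement $\varphi$ of $\rho$ that is compatible with the polarization defines a self-dual flag. Its position with respect to the Hodge filtration is a coset $w_\varphi$ in the absolute Weyl group of $\mathrm{Res}_{F^+/\Q}G$. Let $\mathbf h$ denote the Hodge--Tate weights in increasing order.

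\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Assume the Taylor--Wiles hypothesis (Assumption \ref{ass}). Let $\rho$ be generic crystalline, and suppose that some point of $Y(U^p,\rb)$ lies over $\rho$. Then the points of $Y(U^p,\rb)$ over $\rho$ are exactly the $(\rho,z^{w\mathbf h}\unr(\varphi))$, where $\varphi$ is any polarized refinement and $w\geq w_\varphi$ in the Bruhat order.
\end{theorem}

The weights may be non-regular, and the companion points have the same tame level as the given point.

\begin{theorem}[Theorem \ref{thm:socle}]\label{intro:socle}
If moreover $\mathbf h$ is regular, each of these points has an eigenvector which generates an irreducible module over the Lie algebra of $G(F^+\otimes\Q_p)$.
\end{theorem}

When $G$ is split at the places above $p$, as it is in cases (B) and (C), Theorem \ref{intro:socle} says that every predicted Orlik--Strauch representation occurs in the socle of completed cohomology.

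For unitary groups split at all places above $p$, both theorems are due to Breuil--Hellmann--Schraen \cite{BHS} in regular weight, and to Wu \cite{Wu1,Wu2} in general. We use their results. For other groups, Gee--Geraghty \cite{GG} constructed ordinary companion forms modulo $p$ for $\mathrm{GSp}_4$. Conti--Moakher--Quast \cite{CMQ} recently gave a local model, in regular weight, for the trianguline variety of a split connected group. They mention global companion points, and disconnected $L$-groups such as those arising at inert places, as directions left open.

We do not patch on $G$, and we do not construct a trianguline variety for its $L$-group. Instead we show that each predicted point $x$ is a limit of classical points. Consider the space $E$ of global polarized deformations which lie on the trianguline variety of $\GL_n$ above $p$. The polarization acts as an involution on the local model of \cite{BHS,Wu1}, and a computation on the fixed locus shows that $\dim_xE$ is at least the dimension of the weight space of $G$. After a solvable base change, a neighbourhood of $x$ in $E$ maps with finite fibres to the eigenvariety of a unitary group split at $p$. Hence $E$ is finite and surjective over the weight space near $x$. Its points of very regular weight are automorphic and descend to $G$. For Theorem \ref{intro:socle} we compute the degree of this finite map in two ways.

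Playing a lower bound for the dimension of a deformation ring against finiteness is the method of Khare--Wintenberger, and \cite{GG} combines it with transfer to a unitary group. Companion points are obtained as limits of regular crystalline points in \cite{Wu2}, there on the local trianguline variety. The comparison of constituents of Verma modules with characteristic cycles is taken from \cite{BHS}.

\begin{remark}
Case (A) uses only Labesse's base change \cite{La}. Cases (B) and (C) use the endoscopic classification \cite{Ar,Tai}, through the existence of Galois representations and Theorem \ref{thm:transfer}. They inherit its dependence on the twisted weighted fundamental lemma. We do not treat even orthogonal groups, or the socle in non-regular weight.
\end{remark}

Section \ref{s:alg} contains two lemmas of commutative algebra, and \S\ref{s:local} the local computation. In \S\ref{s:classical} we define the eigenvariety and describe its classical points. The theorems are proved in \S\ref{s:global}.

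\subsection{Notation}
The coefficient field $L/\Q_p$ is finite and is enlarged whenever necessary. Put $d=[F^+:\Q]$ and $\Sigma=\mathrm{Hom}(F,L)$, and let $c$ generate $\mathrm{Gal}(F/F^+)$; thus $c=1$ in cases (B) and (C). Absolute Galois groups are written $\cG_F$, and so on. The dual group $\widehat G$ is $\GL_n$, $\mathrm{Sp}_n$ or $\mathrm{SO}_n$, with Lie algebra $\widehat\fg$ and Borel subgroup $\widehat B$. We put
\[h=d\dim\widehat G,\qquad b=d\dim\widehat B,\qquad \ell=2b-h=d\,\mathrm{rank}\,\widehat G.\]

Let $K=F\otimes\Q_p=\prod_{u\mid p}F_u$. A representation of $\cG_K$ means a family of representations of the $\cG_{F_u}$, and local constructions over $K$ are products over $u$. We view Galois representations as local systems on $\mathrm{Spec}\,F$ or $\mathrm{Spec}\,K$ and put $V^\dagger=c^*V^\vee\otimes\epsilon^{1-n}$, so that $V^{\dagger\dagger}=V$. Here $\epsilon$ is the cyclotomic character, of Hodge--Tate weight $1$. A \emph{polarization} is an isomorphism $\psi:V\to V^\dagger$ with $\psi^\dagger=\pm\psi$.

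Let $\cT$ be the rigid space of characters $\delta=(\delta_1,\dots,\delta_n)$ of $(K^\times)^n$. For integers $\bk=(k_{\tau,i})$ we write $z^{\bk}$ for the corresponding algebraic character. For $\varphi=(\varphi_{u,i})$ we write $\unr(\varphi)$ for the unramified character with these values on uniformizers. We call $\delta$ \emph{polarized} if $\delta_i\cdot(\delta_{n+1-i}\circ c)=\epsilon^{1-n}$ for all $i$. Class field theory and the Langlands correspondence are normalized as in \cite{BHS}.

\section{Involutions and intersections}\label{s:alg}

In this section all rings are complete noetherian local $L$-algebras with residue field $L$. A superscript $\theta$ denotes the fixed locus of an involution $\theta$.

\begin{lemma}\label{lem:fixed}
Let $f:\mathrm{Spf}\,A\to\mathrm{Spf}\,B$ be formally smooth and $\theta$-equivariant, with relative tangent space $T$. Then $f^\theta$ is formally smooth of relative dimension $\dim T^\theta$.
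\end{lemma}
\begin{proof}
Lift an eigenbasis of $T^\vee$ to eigenvectors $t_i$ in the maximal ideal of $A$. Then $A=B[[t_i]]$. Passing to the fixed locus replaces $B$ by its quotient by the elements $\theta x-x$, and kills the $t_i$ of eigenvalue $-1$.
\end{proof}

Fix a local homomorphism $Q=L[[q_1,\dots,q_e]]\to A$. For a quotient $Q'$ of $Q$ we have $A\otimes_QQ'=(A\widehat\otimes_LQ')/(\Delta)$, where $\Delta$ is the sequence $(q_i\otimes1-1\otimes q_i)_i$. Therefore
\begin{equation}\label{eq:serre}
\dim A\otimes_QQ'\geq\dim A+\dim Q'-e.
\end{equation}
Let $\fC\subset\mathrm{Spec}\,Q$ be integral of dimension $e-\dim A$, with $A\otimes_Q\cO_\fC$ artinian. Define $i_A(\fC)$ as the Euler characteristic of the Koszul complex of $\Delta$ on $A\widehat\otimes\cO_\fC$. It is the multiplicity of a system of parameters, so $i_A(\fC)>0$ (\cite[Ch.~IV, V]{Se}). We extend $i_A$ linearly to cycles.

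\begin{lemma}\label{lem:degree}
Suppose that $A$ and $Q'$ are equidimensional. Let $t=(t_1,\dots,t_r)$ be a regular sequence in $Q'$, with $r=\dim A+\dim Q'-e$. If $A\otimes_QQ'$ is finite over $L[[t]]$ with reduced generic fibre, then its generic rank is $i_A([Q'/(t)])$.
\end{lemma}
\begin{proof}
We compute the Koszul Euler characteristic of $(\Delta,t)$ on $A\widehat\otimes Q'$ in two ways. Dividing first by $t$ gives $i_A([Q'/(t)])$, since Euler characteristics are additive and vanish on modules of smaller dimension.

Taking first the homology of $\Delta$ gives the alternating sum of the generic ranks of the homology modules over $L[[t]]$. At a point of the generic fibre, the local ring of the equidimensional ring $A\widehat\otimes Q'$ has dimension $e$, and its maximal ideal is generated by $\Delta$. So $\Delta$ is a regular sequence there, and only $H_0$ contributes.
\end{proof}

\section{Polarized trianguline deformations}\label{s:local}

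Let $V$ be an $n$-dimensional crystalline representation of $\cG_K$ with a polarization $\psi$. We assume that $V$ is \emph{generic}: the eigenvalues of the linearized crystalline Frobenius at $u$ satisfy $\varphi_{u,i}/\varphi_{u,j}\notin\{1,q_u\}$ for $i\neq j$, where $q_u$ is the order of the residue field. It follows that
\begin{equation}\label{eq:generic}
H^2(K,\ad V)=0,\qquad H^1_g(K,\ad V)=H^1_f(K,\ad V).
\end{equation}

\subsection{Flags}
Put $D=D_{\mathrm{dR}}(V)=\bigoplus_{\tau\in\Sigma}D_\tau$ and $\mathfrak{gl}(D)=\prod_\tau\mathfrak{gl}(D_\tau)$. The polarization gives perfect pairings $D_\tau\times D_{\tau c}\to L$. We assume that they are alternating in case (B); in case (C) they are necessarily symmetric. The identity component $\bH$ of the isometry group is then isomorphic to $\widehat G^d$.

Let $\Fl$ be the variety of pairs $(\cF',\Fil')$, where $\cF'$ consists of a full flag on each $D_\tau$ and $\Fil'$ is a filtration of the same type as the Hodge filtration $\Fil$. The orbits of $\prod_\tau\GL(D_\tau)$ on $\Fl$ are indexed by the orderings $\bk$ of the Hodge--Tate weights. On the orbit $O_\bk$, the filtration induced by $\Fil'$ on $\cF'_{\tau,i}/\cF'_{\tau,i-1}$ jumps in degree $-k_{\tau,i}$. Put
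\[X=\{(\nu,\cF',\Fil')\in\mathfrak{gl}(D)\times\Fl\mid \nu\text{ preserves }\cF'\text{ and }\Fil'\},\]
and let $X_\bk$ be the closure of the preimage of $O_\bk$.

Taking orthogonal complements, and sending $\nu$ to minus its adjoint, defines an involution $\theta$ of $\Fl$ and of $X$. We index orthogonal filtrations so that $\theta$ fixes $\Fil$. The orbit $O_\bk$ is $\theta$-stable if and only if $k_{\tau,i}+k_{\tau c,n+1-i}=1-n$ for all $\tau,i$. We then call $\bk$ \emph{polarized}. The polarized orderings are the $w\mathbf h$ with $w$ in the Weyl group $W$ of $\bH$. For such $\bk$, let $X^\bH_\bk\subset X_\bk^\theta$ be the closure of the preimage of $O_\bk^\theta$ in $X^\theta$.

\begin{lemma}\label{lem:flags}
Let $\bk$ be polarized.
\begin{enumerate}
\item $O_\bk^\theta$ is a single $\bH$-orbit, and its closure is $\overline{O_\bk}\cap\Fl^\theta$ as a set.
\item $X_\bk^\bH$ is irreducible of dimension $h$ and contains $\{0\}\times\overline{O^\theta_\bk}$.
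\item The schemes $X^\bH_\bk$ and $X_\bk^\theta$ agree on the open set where $\nu$ is regular semisimple in $\mathfrak{gl}(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Witt's theorem, $\Fl^\theta$ is the product of the full flag variety of $\bH$ and a partial flag variety. Its orbits are indexed by $W\mathbf h$ by the Bruhat decomposition. The group $W$ is the fixed group of a diagram automorphism of $\mathcal S_n^\Sigma$, so its Bruhat order is induced from that of $\mathcal S_n^\Sigma$ (\cite{Na}). The shortest element of a $\theta$-stable coset is $\theta$-fixed, so the same holds for cosets. This proves (1).

The preimage of $O_\bk^\theta$ in $X^\theta$ is a vector bundle whose fibres are the Lie algebras of the stabilizers in $\bH$. This gives (2). Over the regular semisimple locus, $X\to\mathfrak{gl}(D)$ is finite \'etale and the relative position of the two filtrations is locally constant. There $X_\bk$ is just the preimage of $O_\bk$, which gives (3).
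\end{proof}

A \emph{refinement} $\varphi=(\varphi_{u,i})$ is an ordering of the Frobenius eigenvalues. It defines a flag $\cF_\varphi$ on $D$, and a point $\xi_\varphi=(\cF_\varphi,\Fil)$ of $\Fl$. We call $\varphi$ \emph{polarized} if $\theta$ fixes $\xi_\varphi$, that is, if $\varphi_{u,i}\varphi_{cu,n+1-i}=q_u^{n-1}$. The predicted set of characters is
\[W(V)=\{z^\bk\unr(\varphi)\mid \varphi\text{ and }\bk\text{ polarized},\ \xi_\varphi\in\overline{O_\bk^\theta}\}.\]
Define the coset $w_\varphi$ by $\xi_\varphi\in O_{w_\varphi\mathbf h}$. For $\bk=w\mathbf h$ the last condition then reads $w\geq w_\varphi$.

\subsection{The local model for $\GL_n$}
Let $A$ be an artinian local $L$-algebra with residue field $L$. Every deformation $V_A$ of $V$ is almost de Rham. The module $D_{\mathrm{pdR}}(V_A)$ is free over $A\otimes_{\Q_p}K$. It carries a Hodge filtration and a nilpotent operator $\nu_A$, which vanishes if and only if $V_A$ is de Rham. The functor $D_{\mathrm{pdR}}$ is exact, faithful, and compatible with duals and tensor products (\cite[\S\S3.1--3.2]{BHS}).

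Let $\Def(A)$ be the set of isomorphism classes of triples $(V_A,j,\alpha)$, where $j:V_A\otimes_AL\simeq V$, and $\alpha:D\otimes_LA\simeq D_{\mathrm{pdR}}(V_A)$ lifts the identification given by $j$. These triples have no automorphisms. If we also choose bases of $V_A$, we get a formal scheme which is formally smooth by \eqref{eq:generic}, and $\Def$ is its quotient by a free action of a smooth formal group. So $\Def$ is pro-representable and formally smooth. Its tangent space fits into an exact sequence
\begin{equation}\label{eq:tangent}
0\to H^0(K,\ad V)\to\mathfrak{gl}(D)\to T\Def\to H^1(K,\ad V)\to0.
\end{equation}

A refinement $\varphi$ defines a triangulation of $D_{\mathrm{rig}}(V)[1/t]$. Let $\Def_\varphi\subset\Def$ be the subfunctor where this triangulation lifts. Let $\tri$ be the trianguline variety (\cite[\S2.2]{BHS1}) of the reduction of a framed lattice in $V$. The following theorem is proved in \cite[\S\S3.3--3.7, 4.2]{BHS} for regular weights, and in \cite[Thm.~1.4, \S3, \S4.1]{Wu1} in general. It does not involve the polarization.

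\begin{theorem}\label{thm:model}
\begin{enumerate}
\item $\Def_\varphi$ is closed in $\Def$, and the lifted triangulation is unique. For $\delta=z^\bk\unr(\varphi)$ it has a unique parameter $\delta_A$ lifting $\delta$. The operator $\nu_A$ acts on the $i$-th graded piece of the associated flag by $\mathrm{wt}(\delta_{A,i})-\mathrm{wt}(\delta_i)$.
\item Let $\widehat X$ be the completion of $X$ at $(0,\xi_\varphi)$. The morphism $f:\Def_\varphi\to\widehat X$ which records $\nu_A$, this flag and the Hodge filtration is formally smooth.
\item Every point $x$ of $\tri$ over $V$ has the form $(V,z^\bk\unr(\varphi))$ with $\xi_\varphi\in\overline{O_\bk}$. The variety $\tri$ is irreducible at $x$. The $A$-points of its completion at $x$ are the pairs $(V_A,\delta_A)$, with $V_A$ a framed deformation that lies in $f^{-1}(\widehat X_\bk)$ for one, or equivalently every, choice of $\alpha$.
\end{enumerate}
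\end{theorem}

\subsection{The fixed locus}
Put
\[\theta(V_A,j,\alpha)=\bigl(V_A^\dagger,\ \psi^{-1}(j^\dagger)^{-1},\ (\alpha^\dagger)^{-1}D_{\mathrm{dR}}(\psi)\bigr).\]
Applying $\theta$ twice multiplies both $j$ and $\alpha$ by the sign of $\psi$, and this does not change the isomorphism class. So $\theta$ is an involution of $\Def$. A triple is fixed if and only if $\psi$ lifts to an isomorphism $V_A\to V_A^\dagger$ for which $\alpha$ is an isometry.

Let $\varphi$ be polarized. The dual of a triangulation is a triangulation, so $\Def_\varphi$ is $\theta$-stable. The morphism $f$ is equivariant because $D_{\mathrm{pdR}}$ commutes with duals and with $c^*$.

\begin{proposition}\label{prop:local}
The formal scheme $\Def^\theta$ is formally smooth of dimension $2h$, and $f^\theta:\Def_\varphi^\theta\to\widehat X^\theta$ is formally smooth of relative dimension $b$. Consequently, if $z^\bk\unr(\varphi)\in W(V)$, then
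\[Z_\bk:=(f^\theta)^{-1}(\widehat X_\bk^\bH)\]
is a non-empty closed formal subscheme of $\Def^\theta$, equidimensional of dimension $h+b$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fixed} we only have to compute invariants on tangent spaces. Write $H^i$ for $H^i(K,\ad V)$. The sequence \eqref{eq:tangent} is equivariant for the action of $\theta$ on $\ad V$ by minus the adjoint.

In case (A) this action is a descent datum, and $(H^i)^\theta$ is the cohomology of a representation of dimension $n^2$ over $F^+\otimes\Q_p$. In the other cases $(H^i)^\theta$ is the cohomology of the direct summand $(\ad V)^\theta$, which has dimension $\dim\widehat\fg$. In all cases the Euler characteristic formula and \eqref{eq:generic} give $\dim(H^1)^\theta-\dim(H^0)^\theta=h$. Since $\dim\mathfrak{gl}(D)^\theta=h$, we get $\dim(T\Def)^\theta=2h$.

Let $T'\subset T\Def$ be the subspace where $\nu=0$. By \eqref{eq:generic} it is the preimage of $H^1_f$. On a crystalline deformation the generalized eigenspaces of Frobenius lift the refinement, so $T'\subset T\Def_\varphi$. Now $X$ contains $\{0\}\times\Fl$ and $df$ is surjective. Hence we have an equivariant exact sequence
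\[0\to\ker df\to T'\to T_{\xi_\varphi}\Fl\to0.\]
Put $a=\dim(\mathfrak{gl}(D)/\Fil^0)^\theta$. The Bloch--Kato sequence
\[0\to H^0\to D_{\mathrm{cris}}(\ad V)\to D_{\mathrm{cris}}(\ad V)\oplus\mathfrak{gl}(D)/\Fil^0\to H^1_f\to0\]
is equivariant, so $\dim(H^1_f)^\theta-\dim(H^0)^\theta=a$. Thus $\dim(T')^\theta=h+a$. On the other hand $\dim\Fl^\theta=(h-b)+a$. Therefore $\dim(\ker df)^\theta=b$. The last assertion follows from Lemma \ref{lem:flags}(2).
\end{proof}

\section{Classical points}\label{s:classical}

\subsection{The eigenvariety}
Let $U^p=\prod_{v\nmid p}U_v$ be a sufficiently small compact open subgroup of $G(\mathbb A_{F^+}^{p\infty})$. Let $S=S_p\sqcup S^p$ be a finite set of finite places of $F^+$, where $S_p$ is the set of places above $p$ and $S^p\neq\emptyset$, such that $U_v$ is hyperspecial for $v\notin S$. Fix a maximal ideal of the Hecke algebra outside $S$ which occurs in the space of continuous functions $G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p\to L$. Let $\hS$ be the localization of this space, and $\rb:\cG_F\to\GL_n(k_L)$ the associated representation.

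\begin{assumption}\label{ass}
We have $p>2$ and $\zeta_p\notin F$, and $\rb(\cG_{F(\zeta_p)})$ is adequate in the sense of \cite[Def.~2.3]{Th}. In case (A), $F/F^+$ is unramified at all finite places and the places in $S^p$ split in $F$.
\end{assumption}

Let $\fX$ be the rigid generic fibre of the universal ring for deformations $\rho$ of $\rb$ that are unramified outside $S$ and satisfy $\rho\simeq\rho^\dagger$. This ring acts on $\hS$ through the Hecke algebra. We fix a basis and a polarization of the universal deformation.

Let $T_p\subset B_p\subset G_p=G(F^+\otimes\Q_p)$ be the diagonal torus and the upper triangular Borel subgroup for an antidiagonal form. Let $\mathrm{Nm}:(K^\times)^n\to T_p$ be the surjection with coordinates $t_i/c(t_{n+1-i})$, where $i\leq n$ in case (A) and $i\leq n/2$ otherwise. To a character $\eta$ of $T_p$ we attach the polarized character $\delta$ defined by
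\[\eta\circ\mathrm{Nm}=(\delta_i\,\epsilon^{i-1}|\cdot|_K^{n+1-2i})_{i}.\]
This identifies the space of characters of $T_p$ with an open and closed subspace $\cT_G$ of the space of polarized characters. The only further conditions are signs on the middle component, for $n$ odd, at the places $u=cu$. These signs are the same for all elements of a set $W(V)$. Indeed, the middle eigenvalue of a polarized refinement at such a place is the unique self-paired one, and $z^{\bk-\bk'}$ factors through $\mathrm{Nm}$ when $\bk$ and $\bk'$ are polarized.

The dual of Emerton's Jacquet module $J_{B_p}(\hS^{\mathrm{an}})$ defines a coherent sheaf $\mathcal M$ on $\fX\times\cT_G$. Its support is the eigenvariety $Y=Y(U^p,\rb)$. The weight space $\cW$ parametrizes characters of the maximal compact subgroup of $T_p$. It is smooth of dimension $\ell$.

Given an affinoid $\Omega$ in $\fX\times\cT_G$, we call $(\rho,\delta)\in\Omega$ \emph{very regular} if $\delta=z^\bk\unr(\varphi)$ and all $k_{\tau,i}-k_{\tau,i+1}$ exceed a sufficiently large constant depending on $\Omega$. The values of $\delta$ have bounded valuation on $\Omega$. So at a very regular point the valuations of the $\varphi_{u,i}$ are far apart, and the corresponding unramified principal series of $G_p$ is irreducible, with regular inducing character.

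We use the following standard facts; see \cite[Prop.~4.2.36, Thm.~4.4.5]{Em}, \cite[\S3]{Lo} and \cite[\S\S3.3--3.4]{BHS1}.
\begin{itemize}
\item The sheaf $\mathcal M$ is flat over $\cW$, and $Y\to\cW$ has discrete fibres.
\item Very regular points are Zariski dense in every irreducible component of $Y$.
\item At a very regular point, the generalized eigenspace of the given weight in $J_{B_p}(\hS^{\mathrm{an}})$ comes from locally algebraic vectors.
\end{itemize}

\subsection{Transfer and tame level}
We call $\rho\in\fX$ \emph{automorphic} if it is attached to a regular algebraic cuspidal representation $\Pi$ of $\GL_n(\mathbb A_F)$ with $\Pi^c\simeq\Pi^\vee$. Local-global compatibility then holds at all finite places, and $\Pi$ is tempered there (\cite{Ca1,Ca2}, \cite[Thm.~2.1.1]{BLGGT}). For $v\in S^p$ put $m_v(\rho)=\sum_{\pi_v}\dim\pi_v^{U_v}$, where $\pi_v$ runs over the tempered $L$-packet of $G(F_v^+)$ determined by $\Pi$.

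The next statement is the transfer of automorphic representations to $\GL_n$, together with the fact that every member of a packet with cuspidal transfer occurs exactly once. See \cite[Cor.~5.3, Thm.~5.4, Thm.~5.9]{La} in case (A), and \cite{Ar,Tai} in cases (B) and (C). In case (A) the representations involved are unramified at all inert places, including those above $p$.

\begin{theorem}\label{thm:transfer}
Let $y=(\rho,z^\bk\unr(\varphi))\in\fX\times\cT_G$ be very regular. If $y\in Y$, then $\rho$ is automorphic, and crystalline with weights $\bk$ and refinement $\varphi$. Conversely, if $\rho$ has these properties, then the generalized eigenspace of $y$ in its weight has dimension $\prod_{v\in S^p}m_v(\rho)$.
\end{theorem}

For such $y$, weak admissibility shows that $\varphi$ is non-critical, so $y$ defines a point of $\tri$. By density, \emph{every} point of $Y$ defines a point of $\tri$.

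Since $p>2$ and $\rb$ is absolutely irreducible, $\fX$ is also the deformation space, with fixed abelianization, of a homomorphism from $\cG_{F^+}$ to a group with derived group $\widehat G$. This group is the group $\cG_n$ of \cite[\S2.1]{CHT} in case (A), $\mathrm{GSp}_n$ in case (B), and $\mathrm{GO}_n$ in case (C). For $v\in S$ let $\fX_v$ be the corresponding space of local liftings. For $v\in S^p$ it is equidimensional of dimension $\dim\widehat\fg$ (\cite[\S3.3]{BG}).

\begin{lemma}\label{lem:tame}
Let $v\in S^p$. If two automorphic points $\rho_1,\rho_2$ map to the same irreducible component of $\fX_v$, then $m_v(\rho_1)=m_v(\rho_2)$.
\end{lemma}
\begin{proof}
After a fixed unramified twist, the monodromy theorem maps $\fX_v$ to a variety $P$ of $\widehat G$-valued Weil--Deligne representations $(\tau,N,\Phi)$, where $\tau$ is trivial on a fixed open subgroup of inertia. The pairs $(\tau,N)$ form finitely many orbits. For a given pair, the possible $\Phi$, if there are any, form a coset of the centralizer $Z(\tau,N)$. Thus $P$ is partitioned into finitely many irreducible pieces of dimension $\dim\widehat G$, each swept out by a connected component of such a coset. Their closures are the irreducible components of $P$. A pure point of $P$ is unobstructed, so it lies on only one component. Hence $\rho_1$ and $\rho_2$ lie in the same piece.

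After conjugation, the two $L$-parameters $\phi_1,\phi_2$ therefore agree on $I_v\times\mathrm{SL}_2$, and their values $s_1,s_2$ at Frobenius satisfy $s_2\in Z^\circ s_1$. Here $Z$ is the centralizer of $\phi_1(I_v\times\mathrm{SL}_2)$. Let $T$ be a maximal torus of the centralizer of $s_1$ in $Z^\circ$. Every semisimple element of $Z^\circ s_1$ is $Z^\circ$-conjugate to an element of $Ts_1$. So we may assume that $\phi_2$ is an unramified twist of $\phi_1$, viewed as a discrete parameter of the Levi subgroup dual to the centralizer of $T$.

The direct sum of the members of a tempered packet is parabolically induced from the direct sum of the members of this discrete packet. The restriction of the induced representation to the compact group $U_v$ does not change under unramified twists.
\end{proof}

For a family $C=(C_v)_{v\in S^p}$ of irreducible components, let $\fX_C\subset\fX$ be the preimage of $\prod_vC_v$.

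\begin{lemma}\label{lem:globaldim}
If $\rho\in\fX_C$ is generic crystalline above $p$, then every irreducible component of $\mathrm{Spec}\,\widehat\cO_{\fX_C,\rho}$ has dimension at least $b$.
\end{lemma}
\begin{proof}
Assumption \ref{ass} gives $H^0(\cG_F,\ad\rb(1))=0$. By \cite[Prop.~4.1.1]{BG}, the global lifting ring is then obtained from the completed tensor product of the local ones by adjoining $r$ variables, for some $r$, and imposing $r+s$ relations, where
\[s=(|S|-1)\dim\widehat\fg+\sum_{v\mid\infty}\dim\widehat\fg^{\,c_v}.\]
Since $\rb$ has an automorphic lift, the last sum equals $h-b$. This follows from \cite{BC} in cases (A) and (B), and from \cite{Tay} in case (C).

By \eqref{eq:generic}, the space $\prod_{S^p}C_v\times\prod_{S_p}\fX_v$ is equidimensional of dimension $|S|\dim\widehat\fg+h$ at $\rho$. Subtracting $s$, and $\dim\widehat\fg$ for the global framing, leaves $b$.
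\end{proof}

\section{Companion points and constituents}\label{s:global}

Fix a point $x_0=(\rho,\delta_0)$ of $Y$ such that $V=\rho|_{\cG_K}$ is generic crystalline, and put $W(\rho)=W(V)$. By Theorem \ref{thm:model}(3) and Lemma \ref{lem:flags}(1),
\begin{equation}\label{eq:upper}
\{\delta\mid(\rho,\delta)\in Y\}\subset W(\rho).
\end{equation}
In particular $\delta_0\in W(\rho)$, and hence $W(\rho)\subset\cT_G$.

Choose an irreducible component $Y_0$ of $Y$ through $x_0$, with its reduced structure, and choose $C$ such that $Y_0$ maps to $\fX_C$. By Lemma \ref{lem:tame}, $\prod_vm_v$ takes a constant value $m$ on the automorphic points of $\fX_C$. We have $m>0$, because $Y_0$ contains very regular points. Let
\[E\subset\fX_C\times\cT_G\]
be the scheme-theoretic preimage of $\tri$ under restriction to $\cG_K$.

\subsection{An auxiliary unitary group}
In case (A) put $F_1=F$. Otherwise let $F_1/F^+$ be a totally imaginary quadratic extension which is split at $S$ and ramified at some finite place. Choose a totally real quadratic extension $M/F^+$ with $M\otimes F_v^+\simeq F_1\otimes F_v^+$ whenever $v$ lies in $S$ or is a finite place ramified in $F_1$. We also require that $M$ be ramified at one further finite place. Put $F'=F_1M$.

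The CM extension $F'/M$ is unramified at all finite places and split above $S$. The places of $F$ above $S$ split completely in $F'$. Every non-trivial subextension of $F'/F$ is ramified at a finite place outside $S$. So $\zeta_p\notin F'$, and $\rb(\cG_{F'(\zeta_p)})=\rb(\cG_{F(\zeta_p)})$ is adequate.

Since $[M:\Q]$ is even, there is a definite unitary group $G'$ in $n$ variables for $F'/M$ that is quasi-split at all finite places. Above each place of $M$ over $S$ choose a place of $F'$, in such a way that every place $u\mid p$ of $F$ lies below a chosen place. The conductors of the lifts of $\rb$ are bounded at $S^p$. So we can take a sufficiently small tame level for $G'$, hyperspecial away from $S$, at which every automorphic lift of $\rb|_{\cG_{F'}}$ unramified outside $S$ occurs. Let $Y'$ be the resulting eigenvariety. Write $\beta$ for the operation on pairs $(\rho',\delta')$ which restricts $\rho'$ to $\cG_{F'}$ and repeats $\delta'_u$ at the chosen places above $u$.

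The group $G'$ satisfies the hypotheses of \cite{BHS,Wu2}. Its patched eigenvariety is a closed subspace
\[X_p\subset\tri'\times\fX'^{\,p}\times\mathbb U^g,\]
where $\tri'$ and $\fX'^{\,p}$ are the products of the trianguline varieties above $p$ and of the lifting spaces above $S^p$, and $\mathbb U^g$ is an open polydisc. It has the following properties.
\begin{itemize}
\item[(P1)] $X_p$ is a union of irreducible components (\cite[Thm.~3.21]{BHS1}).
\item[(P2)] The product of the global deformation space and the character space maps to the ambient product with $\tri'$ replaced by the space of all pairs of a local lifting and a character. On local components this map is restriction, up to a change of framing. The set-theoretic preimage of $X_p$ is $Y'$ (\cite[Thm.~3.5, \S4.1]{BHS1}).
\item[(P3)] Let $((r,\delta),y)\in X_p$ with $r$ generic crystalline. Then $((r,z^\bk\unr(\varphi)),y)\in X_p$ for every refinement $\varphi$ and every ordering $\bk$ such that $\xi_\varphi\in\overline{O_\bk}$ (\cite[Lem.~5.3]{Wu2}).
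\end{itemize}
Changes of framing preserve irreducible components, so we may ignore them.

\begin{proposition}\label{prop:aut}
Let $\delta\in W(\rho)$. Then $x=(\rho,\delta)$ lies in $E$, and $\beta$ maps all points of some neighbourhood of $x$ in $E$ into $Y'$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:transfer}, solvable base change and descent to $G'$, the very regular points of $Y_0$ map into $Y'$. Hence so does all of $Y_0$. By (P1) and (P2), the image of $Y_0$ lies in an irreducible component $Z_0\times C'\times\mathbb U^g$ of $X_p$.

Let $y\in C'\times\mathbb U^g$ be the image of a very regular point of $Y_0$. By purity it is a smooth point of $\fX'^{\,p}\times\mathbb U^g$, so it lies on no other component. In particular, restriction maps the irreducible space $\prod_vC_v$ into $C'$.

Write $\beta(x)_p$ for the components of $\beta(x)$ above $p$. We have $(\beta(x_0)_p,y)\in X_p$, so $(\beta(x)_p,y)\in X_p$ by (P3). In particular $x\in E$. By Theorem \ref{thm:model}(3), only one irreducible component $Z_1$ of $\tri'$ passes through $\beta(x)_p$. So (P1) gives $Z_1\times C'\times\mathbb U^g\subset X_p$. Every point of $E$ close to $x$ has its local components in $Z_1\times C'$, and we conclude by (P2).
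\end{proof}

\subsection{The companion points}
Put $A=\widehat\cO_{\fX_C,\rho}$. Over the artinian quotients of $A$, choose compatible trivializations $\alpha$ of $D_{\mathrm{pdR}}$ of the universal representation. The pullback by $\alpha$ of the universal pairing differs from the constant pairing by a self-adjoint operator $a\equiv1\bmod\fm_A$. Replacing $\alpha$ by $\alpha a^{-1/2}$ makes it an isometry. We obtain a morphism
\[\gamma:\mathrm{Spf}\,A\to\Def^\theta.\]

\begin{proposition}\label{prop:finite}
Let $\delta=z^\bk\unr(\varphi)\in W(\rho)$ and $x=(\rho,\delta)$.
\begin{enumerate}
\item $\widehat E_x=\gamma^{-1}\bigl((f^\theta)^{-1}(\widehat X_\bk^\theta)\bigr)\supset\gamma^{-1}(Z_\bk)$.
\item The point $x$ has arbitrarily small affinoid neighbourhoods $\Omega\subset E$ that are finite and surjective over a connected affinoid open $\mathcal U\subset\cW$, with $x$ the only point in its fibre.
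\item If $\Omega$ is small enough, all its very regular points lie in $Y$, and each has a generalized eigenspace of dimension $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In view of Theorem \ref{thm:model}(3), we only have to check that the parameter of a point of $\Def_\varphi^\theta$ lies in $\cT_G$. By Theorem \ref{thm:model}(1), the polarization carries the lifted triangulation to its dual. The parameter lifting $\delta$ is unique, so it is polarized. It lies in $\cT_G$ because $\cT_G$ is open in the space of polarized characters.

(2) By (1), \eqref{eq:serre}, Proposition \ref{prop:local} and Lemma \ref{lem:globaldim},
\begin{equation}\label{eq:dim}
\dim_xE\geq\dim A+(h+b)-2h\geq2b-h=\dim\cW.
\end{equation}
Take an affinoid neighbourhood of $x$ as in Proposition \ref{prop:aut}. Its image in $Y'$ contains only finitely many points of each weight. The map $\beta$ has finite fibres, since the irreducible representation $\rho'|_{\cG_{F'}}$ determines $\rho'$ up to a character of $\mathrm{Gal}(F'/F)$. So $x$ is isolated in its fibre over $\cW$.

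By \cite[Thm.~A.1.3]{Co}, the weight map restricts to a finite map $\Omega\to\mathcal U$ between small neighbourhoods, with $x$ alone in its fibre. The image is Zariski closed, and has dimension $\ell$ by \eqref{eq:dim}. Since $\mathcal U$ is smooth and connected, the map is surjective.

(3) Let $x'=(\rho',z^{\bk'}\unr(\varphi'))\in\Omega$ be very regular. Then $\beta(x')$ is a very regular point of $Y'$. So $\rho'|_{\cG_{F'}}$ is automorphic, and crystalline with weights $\bk'$ and refinement $\varphi'$. The places above $p$ split in $F'/F$, so $\rho'$ has the same local properties. It is automorphic by solvable descent (\cite[Lem.~2.2.2]{BLGGT}). As $\rho'\in\fX_C$, Theorem \ref{thm:transfer} shows that the generalized eigenspace of $x'$ has dimension $m>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, let $(\rho,\delta_0)\in Y(U^p,\rb)$ with $\rho$ generic crystalline above $p$. Then
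\[\{\delta\mid(\rho,\delta)\in Y(U^p,\rb)\}=W(\rho).\]
\end{theorem}
\begin{proof}
One inclusion is \eqref{eq:upper}. Let $\delta=z^\bk\unr(\varphi)\in W(\rho)$, and suppose that $x=(\rho,\delta)\notin Y$. Since $Y$ is closed in $\fX\times\cT_G$, we can choose the neighbourhood $\Omega$ of Proposition \ref{prop:finite} disjoint from $Y$. The algebraic weights
\[k'_{\tau,i}=k_{\tau,i}+(n+1-2i)\,p^N\prod_{u\mid p}(q_u-1)\]
define points of $\cW$ which converge to the weight of $x$ as $N\to\infty$. For large $N$ they lie in $\mathcal U$, and so lift to very regular points of $\Omega$. These points lie in $Y$, which is a contradiction.
\end{proof}

\subsection{The locally analytic socle}
Assume now that $\mathbf h$ is regular, and fix a polarized refinement $\varphi$. For $w\in W$ put $x_w=(\rho,z^{w\mathbf h}\unr(\varphi))$. Write the corresponding character of $T_p$ as $\lambda_w\chi$, with $\lambda_w$ algebraic and $\chi$ smooth. Then $\chi$ does not depend on $w$, and $\lambda_w=ww_0\cdot\lambda_{w_0}$ with $\lambda_{w_0}$ dominant.

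Let $\fg=\mathrm{Lie}(G_p)\otimes_{\Q_p}L$. Let $M(\lambda)$ be the Verma module of highest weight $\lambda$ and $L(\lambda)$ its simple quotient. Fix a compact open subgroup $N_0$ of the unipotent radical of $B_p$, and let $T_p^+$ be the monoid of $t\in T_p$ with $tN_0t^{-1}\subset N_0$. For $M$ in the category $\cO_{\mathrm{alg}}$, let $\mathcal J(M)$ be the generalized eigenspace in
\[\mathrm{Hom}_{U(\fg)}(M,\hS^{\mathrm{an}})^{N_0}\]
for the maximal ideal $\fm_\rho$ and for the character $\chi$ of the Hecke action of $T_p^+$. The restriction of $\hS$ to a small compact open subgroup is a finite sum of copies of the space of continuous functions. It follows that $\mathcal J$ is exact and has finite-dimensional values; see \cite[\S5.2]{BHS} for general linear groups and \cite[\S3]{HHS} for quasi-split groups.

\begin{theorem}\label{thm:socle}
In the situation of Theorem \ref{thm:main}, suppose that $\rho$ has regular weights. Then $\mathcal J(L(\lambda_w))\neq0$ if and only if $w\geq w_\varphi$. For such $w$ there is a vector in $(\hS[\fm_\rho]^{\mathrm{an}})^{N_0}$ on which $T_p^+$ acts by $\lambda_w\chi$ and which generates the $U(\fg)$-module $L(\lambda_w)$.
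\end{theorem}
\begin{proof}
\emph{Step 1: the degree in terms of automorphic forms.}
The point $\beta(x_{w_0})$ of $Y'$ is generic crystalline and strictly dominant, so it is classical by \cite[Thm.~5.1.3]{BHS}. Hence $\rho$ is pure at each $v\in S^p$ and defines a smooth point of $\fX_v$. Near $\rho$ we therefore have $\fX_C=\fX$, and $Y\subset E$ as sets.

Let $w\geq w_\varphi$. Take $\Omega\to\mathcal U$ at $x_w$ as in Proposition \ref{prop:finite}, and let $d_w$ be its generic degree. We claim that its fibres over very regular weights are reduced. At a point $(\rho',\delta')$ of such a fibre the two flags are opposite. For a tangent vector to the fibre, the operator $\nu$ preserves both flags, and it is zero on the graded pieces by Theorem \ref{thm:model}(1). So $\nu=0$, and the tangent vector is a polarized de Rham deformation of $\rho'$. By \cite[Thm.~A]{Al}, the automorphic representation $\rho'|_{\cG_{F'}}$ has no non-trivial first order deformation of this kind. Restriction to $\cG_{F'}$ is injective on $H^1$, and the deformation of $\delta'$ is determined by that of $\rho'$. This proves the claim.

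Very regular weights are Zariski dense in $\mathcal U$. So $\Omega\to\mathcal U$ is generically \'etale, and some very regular fibre has exactly $d_w$ geometric points. The part of $\mathcal M$ supported on $\Omega$ is finite and flat over $\mathcal U$. We compute its rank at this weight, using Proposition \ref{prop:finite}(3), and at the weight of $x_w$. This gives
\begin{equation}\label{eq:verma}
\dim\mathcal J(M(\lambda_w))=m\,d_w.
\end{equation}
For $w\not\geq w_\varphi$ we put $d_w=0$. Then \eqref{eq:verma} still holds, by \eqref{eq:upper}.

\emph{Step 2: the degree in terms of cycles.}
The varieties $X^\bH_{w\mathbf h}$ are the varieties $X_w$ of \cite[\S2]{BHS} for the split reductive group $\bH$. Let $\kappa$ be the map to the Cartan algebra of $\bH$ given by the action of $\nu$ on the graded pieces of $\cF'$. By \cite[Prop.~2.3.3, Thm.~2.4.7]{BHS}, $\kappa$ is flat on each $X^\bH_{w\mathbf h}$, and there are effective cycles $\fC_w$ such that
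\begin{equation}\label{eq:cycles}
[X^\bH_{w\mathbf h}\cap\kappa^{-1}(0)]=\sum_{w'}[M(\lambda_w):L(\lambda_{w'})]\,\fC_{w'}.
\end{equation}
Moreover $\fC_w$ contains the closure of the conormal bundle of $O^\theta_{w\mathbf h}$. The multiplicities in \eqref{eq:cycles} are values of Kazhdan--Lusztig polynomials, so they are the same for $\fg$ and for its dual $\mathrm{Lie}\,\bH$. Let $\fC'_w$ be the flat pullback of $\fC_w$ by $f^\theta$, viewed as a cycle on the spectrum of the ring of $\Def^\theta$. If $w\geq w_\varphi$, then $\fC_w$ passes through $(0,\xi_\varphi)$, so $\fC'_w\neq0$.

For $w\geq w_\varphi$ we apply Lemma \ref{lem:degree} to $A$, to the rings $Q$ and $Q'$ of $\Def^\theta$ and $Z_{w\mathbf h}$, and to the $\ell$ coordinates $t$ of $\kappa$. By Theorem \ref{thm:model}(1), these are also local coordinates on $\cW$. Since $\dim_{x_w}E=\ell$, we have $\dim A=b$ by \eqref{eq:dim}. So $A$ is equidimensional, by Lemma \ref{lem:globaldim}. Over the generic point of $\mathrm{Spec}\,L[[t]]$ the operator $\nu$ is regular semisimple. By Lemma \ref{lem:flags}(3) and Proposition \ref{prop:finite}(1), the finite $L[[t]]$-algebras $A\otimes_QQ'$ and $\widehat\cO_{E,x_w}$ therefore have the same generic fibre. It is reduced of degree $d_w$ by Step 1. We obtain
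\begin{equation}\label{eq:degree}
d_w=\sum_{w'}[M(\lambda_w):L(\lambda_{w'})]\,i_A(\fC'_{w'}).
\end{equation}
The numbers $i_A(\fC'_{w'})$ are defined because $\fC'_{w'}$ is supported on $Z_{w'\mathbf h}\cap\{t=0\}$. For $w\not\geq w_\varphi$ both sides of \eqref{eq:degree} vanish, since $(0,\xi_\varphi)\notin X^\bH_{w\mathbf h}$.

\emph{Step 3: comparison.}
The functor $\mathcal J$ is exact, and the matrix $[M(\lambda_w):L(\lambda_{w'})]$ is unitriangular. So \eqref{eq:verma} and \eqref{eq:degree} give
\[\dim\mathcal J(L(\lambda_w))=m\cdot i_A(\fC'_w).\]
The right-hand side is positive exactly when $w\geq w_\varphi$. Finally, a non-zero finite-dimensional generalized eigenspace contains an eigenvector. Its value on a highest weight vector of $L(\lambda_w)$ is the vector we want.
\end{proof}

\begin{remark}
Suppose that $G$ is split at all places above $p$. By the adjunction formula \cite[Thm.~4.3]{Br}, Theorem \ref{thm:socle} then says that the irreducible Orlik--Strauch representation $\cF_{\overline B_p}^{G_p}(\overline L(-\lambda_w),\chi\delta_{B_p}^{-1})$ of \cite{OS} embeds in $\hS[\fm_\rho]^{\mathrm{an}}$ if and only if $w\geq w_\varphi$. This is the form in which Breuil stated his conjecture for $\GL_n$.
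\end{remark}

\begin{thebibliography}{BLGGT14}
\bibitem[All16]{Al} P.~Allen, \emph{Deformations of polarized automorphic Galois representations and adjoint Selmer groups}, Duke Math. J. 165 (2016).
\bibitem[Art13]{Ar} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61, 2013.
\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty, R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).
\bibitem[BC11]{BC} J.~Bella\"iche, G.~Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. 147 (2011).
\bibitem[BG19]{BG} R.~Bellovin, T.~Gee, \emph{$G$-valued local deformation rings and global lifts}, Algebra Number Theory 13 (2019).
\bibitem[Bre15]{Br} C.~Breuil, \emph{Vers le socle localement analytique pour $\GL_n$ II}, Math. Ann. 361 (2015).
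\bibitem[BE10]{BE} C.~Breuil, M.~Emerton, \emph{Repr\'esentations $p$-adiques ordinaires de $\GL_2(\Q_p)$ et compatibilit\'e local-global}, Ast\'erisque 331 (2010).
\bibitem[BHS17]{BHS1} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).
\bibitem[BHS19]{BHS} C.~Breuil, E.~Hellmann, B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES 130 (2019).
\bibitem[Car12]{Ca1} A.~Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem[Car14]{Ca2} A.~Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory 8 (2014).
\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris, R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).
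\bibitem[Con06]{Co} B.~Conrad, \emph{Modular curves and rigid-analytic spaces}, Pure Appl. Math. Q. 2 (2006).
\bibitem[CMQ26]{CMQ} A.~Conti, M.~Moakher, J.~Quast, \emph{The trianguline variety for reductive groups}, arXiv:2607.02215.
\bibitem[Eme06]{Em} M.~Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'ENS 39 (2006).
\bibitem[GG12]{GG} T.~Gee, D.~Geraghty, \emph{Companion forms for unitary and symplectic groups}, Duke Math. J. 161 (2012).
\bibitem[Han17]{Ha} D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. reine angew. Math. 730 (2017).
\bibitem[HHS24]{HHS} E.~Hellmann, V.~Hernandez, B.~Schraen, \emph{Patching and multiplicities of $p$-adic eigenforms}, preprint, 2024.
\bibitem[Lab11]{La} J.-P.~Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, in \emph{On the stabilization of the trace formula}, Int. Press, 2011.
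\bibitem[Loe11]{Lo} D.~Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. London Math. Soc. 102 (2011).
\bibitem[Nan05]{Na} M.~Nanba, \emph{Bruhat order on the fixed-point subgroup by a Coxeter graph automorphism}, J. Algebra 285 (2005).
\bibitem[OS15]{OS} S.~Orlik, M.~Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Ser00]{Se} J.-P.~Serre, \emph{Local algebra}, Springer, 2000.
\bibitem[Ta\"i19]{Tai} O.~Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Tay12]{Tay} R.~Taylor, \emph{The image of complex conjugation in $l$-adic representations associated to automorphic forms}, Algebra Number Theory 6 (2012).
\bibitem[Tho12]{Th} J.~Thorne, \emph{On the automorphy of $l$-adic Galois representations with small residual image}, J. Inst. Math. Jussieu 11 (2012).
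\bibitem[Wu21a]{Wu1} Z.~Wu, \emph{Local models for the trianguline variety and partially classical families}, arXiv:2103.03823.
\bibitem[Wu21b]{Wu2} Z.~Wu, \emph{Companion points on the eigenvariety with non-regular weights}, arXiv:2108.13879.
\end{thebibliography}
\end{document}
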